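\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathsf e}

\begin{document}

\title{Exact Gamma superstatistics at all lags\\ for atmospheric turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct mixing random fields whose velocity returns have an exactly
Gamma distributed variance at every lag, with a shape parameter that grows
with the lag. Variance-gamma returns with shape $\propto\tau^a$ and scale
$\propto\tau^h$ are shown to be realizable if and only if $a\ge0$, $h\ge0$
and $a+h\le1$. The shape parameters reported for the wind at Florence airport
are realized, together with an exact $-5/3$ spectrum, by an isotropic and
incompressible field in three dimensions.
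\end{abstract}

\section{Introduction}

Turbulent velocity increments are nearly Gaussian at large separations and
develop wide tails at small ones \cite{frisch}. A common description of this
fact uses a Gaussian law with a fluctuating variance \cite{castaing}, an
approach now known as superstatistics \cite{bc,bcs}. The parameters of the
mixture are usually determined separately at each lag \cite{castaing,bls,bbs}.

Rizzo and Rapisarda \cite{rr} applied this method to six months of wind
records from Florence airport. They found a $-5/3$ spectrum and a Gamma law
for the local variance, with shape $c=2.70$ at one hour and $c=3.22$ at three
hours. From these values they obtained $q$-exponential pdfs for the returns,
with $q=1+1/c$. Their analysis leaves open whether any single signal can have
such statistics at all lags. This is a real restriction, since a long
increment is a sum of short ones. Plausible families of increment laws which
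belong to no random field are known \cite{onescale}.

Existing models answer the question only in part. In the superstatistical
wind fields of refs.~\cite{friedrich,luebke} the mixing parameter is either
fixed in each realization, so that one record does not sample its law, or
slowly varying, so that the increment pdf holds approximately. Multifractal
processes \cite{cgrv,schmitt} prescribe the scaling of the moments rather
than the pdf itself. In fractional Laplace motion \cite{kmp} the variance is
a power of a Gamma variable, whose shape must be proportional to the lag.
Exact Gamma laws are available when one of their two parameters is constant.
A constant scale is given by the variance-gamma process \cite{ms}, and more
generally by a random measure evaluated on moving sets \cite{takenaka,trawl}.
A constant shape is given by a Gaussian process with one random amplitude.
The Florence values, combined with the $-5/3$ law, require both parameters to
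vary. We know of no earlier exact construction in that case.

In this paper we find all the power laws which the two parameters can follow
(Theorem~\ref{main}). The construction covers many other dependences on the
lag (Theorem~\ref{general}), and it has an incompressible version
(Theorem~\ref{incomp}). It combines several known tools: stationary
regenerative sets \cite{ft}, superpositions of processes run with a
Mittag-Leffler clock, as used for stable laws in refs.~\cite{os,jos}, and
random plane waves \cite{matheron,em}. The new step is to randomize the time
unit and the amplitude of each component so that the sum has the required law
exactly. The work is theoretical and uses no new data.

\section{Statistical description of wind returns}

Let $V(r)$, $r\in\R^d$, be a random field with $V(0)=0$. For an anemometer
record $d=1$ and $r$ is the time. We assume stationary increments, i.e.\ the
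law of $V(z+\cdot)-V(z)$ does not depend on $z$. The returns are
\begin{equation}
 x_\tau=V(z+r)-V(z),\qquad |r|=\tau .
\end{equation}
We call $V$ \emph{mixing} if any two finite families of increments become
independent when one of them is translated to infinity. By the ergodic
theorem, the histograms of one long, regularly sampled record then converge
to the ensemble laws. We call $V$ \emph{superstatistical} if it is a centred
Gaussian field conditionally on a random environment, and we write
$\sigma_\tau$ for the conditional variance of $x_\tau$.

If $\sigma_\tau$ has the Gamma law with shape $c(\tau)$ and scale
$2s(\tau)^2$, then
\begin{equation}\label{vg}
 \E\,e^{ikx_\tau}=\E\,e^{-k^2\sigma_\tau/2}
 =\bigl(1+s(\tau)^2k^2\bigr)^{-c(\tau)} .
\end{equation}
This is the variance-gamma law. Its density is
\begin{equation}\label{bessel}
 P(x)=\frac{(|x|/2s)^{c-1/2}}{\sqrt\pi\,\Gamma(c)\,s}\,K_{c-1/2}(|x|/s),
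\end{equation}
where $K$ is the modified Bessel function. Ref.~\cite{rr} arrives at a
$q$-exponential because it identifies the variance with $\beta$ in the
Boltzmann factor $e^{-\beta x^2/2}$, whose variance is $1/\beta$. The two
choices are distinct classes of superstatistics \cite{bcs}. We keep the Gamma
law for the variance, as reported there. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$, $c_0,s_0>0$ and $a,h\in\R$. A field with stationary increments
which satisfies \eqref{vg} for all $\tau>0$, with
\begin{equation}\label{power}
 c(\tau)=c_0\tau^a,\qquad s(\tau)=s_0\tau^h ,
\end{equation}
exists if and only if
\begin{equation}\label{triangle}
 a\ge0,\qquad h\ge0,\qquad a+h\le1 .
\end{equation}
It can be chosen isotropic. The same field is mixing if $a>0$, and it is
superstatistical with Gamma distributed $\sigma_\tau$ if $a+2h\le1$.
\end{theorem}

\subsection{Relations between lags and power spectra}

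Along any line, a return of lag $1$ is the difference of two returns of lags
$T+1$ and $T$. Hence
\begin{equation}\label{tails}
 \Pp(|x_1|>2u)\le\Pp(|x_T|>u)+\Pp(|x_{T+1}|>u).
\end{equation}
This elementary bound explains why we do not use the other two classes of
ref.~\cite{bcs}. For a $q$-exponential pdf in $x^2$, with $1<q<3$, one has
$\ln\Pp(|x|>u)\sim-\frac{3-q}{q-1}\ln u$. If instead $\ln\sigma$ is Gaussian
with variance $\Lambda^2$, one has $\ln\Pp(|x|>u)\sim-2(\ln u)^2/\Lambda^2$.
Indeed, with $N$ standard normal and any $\epsilon>0$, this probability lies
between $\Pp(|N|>1)\Pp(\sigma>u^2)$ and
$\Pp(|N|>u^\epsilon)+\Pp(\sigma>u^{2-2\epsilon})$. Taking the sampling step
as time unit, \eqref{tails} gives $q(1)\le\max\{q(T),q(T+1)\}$, and likewise
for $\Lambda$. So if either law holds exactly at all lags, with $q$ or
$\Lambda$ nonincreasing in the lag, that parameter is constant. This concerns
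exact laws, and does not exclude good fits over a bounded range of velocities.

\begin{proof}[Proof that \eqref{triangle} is necessary]
By \eqref{vg}, $x_\tau$ has the law of $s(\tau)(G-G')$, where $G,G'$ are
independent Gamma variables of shape $c(\tau)$ and unit scale.

If $a<0$, then $c(T)\ln(1+s(T)^2k^2)\to0$ as $T\to\infty$, so $x_T\to0$ in
probability. By \eqref{tails} $x_1=0$, which contradicts \eqref{vg}.

Next, $\E e^{\theta|x_\tau|}$ is finite exactly when $\theta s(\tau)<1$. The
Cauchy--Schwarz inequality gives
$(\E e^{\theta|x_1|})^2\le\E e^{2\theta|x_T|}\,\E e^{2\theta|x_{T+1}|}$.
Therefore $s(1)\le2\max\{s(T),s(T+1)\}$ for all $T$, which forces $h\ge0$.

Finally, $\E|x_\tau|\le2c(\tau)s(\tau)$. Splitting a unit lag into $j$ parts,
we get $0<\E|x_1|\le j\,\E|x_{1/j}|\le2c_0s_0\,j^{1-a-h}$ for all $j$. Thus
$a+h\le1$.
\end{proof}

Under \eqref{power} the structure function is
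$\E x_\tau^2=2c_0s_0^2\tau^\zeta$ with $\zeta=a+2h$. For $0<\zeta<2$ the power
spectrum has slope $-1-\zeta$. The flatness is $3+3/c(\tau)$, so $a$ measures
how fast the pdf approaches a Gaussian. In these terms \eqref{triangle} reads
\begin{equation}
 0\le a\le\min(\zeta,\,2-\zeta).
\end{equation}
The $-5/3$ law is thus compatible with exactly the values $0\le a\le2/3$, and
all of them are attained by superstatistical fields.

\subsection{Superstatistics for the velocity pdfs at every lag}

A subordinator $S$ is a nondecreasing process with stationary independent
increments. Its Laplace exponent $\phi$ is defined by
$\E e^{-\lambda S(y)}=e^{-y\phi(\lambda)}$. We call a function $\phi$ on
$(0,\infty)$ \emph{admissible} if it is either a positive constant or an
unbounded Laplace exponent with $\phi(0+)=0$. In the second case $S$ is
finite and strictly increasing.

\begin{theorem}\label{general}
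Let $\phi$ be admissible, $0\le H\le1$, $s_*>0$ and $d\ge1$. There is an
isotropic field on $\R^d$ with stationary increments which satisfies
\eqref{vg} for all $\tau>0$, with
\begin{equation}\label{cs}
 c(\tau)=\tau\,\phi(1/\tau),\qquad s(\tau)=s_*\,\phi(1/\tau)^{-H}.
\end{equation}
It is mixing if $c(\tau)\to\infty$ as $\tau\to\infty$. If $H\le1/2$ it is
superstatistical, and $\sigma_\tau$ is Gamma distributed with shape $c(\tau)$
and scale $2s(\tau)^2$.
\end{theorem}

This gives the rest of Theorem~\ref{main}. We take
$\phi(\lambda)=c_0\lambda^{1-a}$, $H=h/(1-a)$ and $s_*=s_0c_0^H$, with $H=0$
when $a=1$. Other choices describe crossovers. For example,
$\phi=c_1\lambda+c_0\lambda^{1-a}$ with $0<a<1$ gives
$c(\tau)=c_1+c_0\tau^a$, so that the flatness stays finite at small lags.

The field will be a superposition of components $Y(L(\xi\cdot r))$. The clock
$L$ determines the shape parameter, and the profile $Y$ determines the
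exponent $H$. We construct them in turn. We write
$\theta_uL=L(u+\cdot)-L(u)$, and $\ex$ denotes an exponential variable of
unit mean. Factors in products of random variables are independent.

\begin{lemma}\label{clock}
For admissible $\phi$ there is a $\sigma$-finite measure $n$ on nondecreasing
functions $L:\R\to\R$ with $L(0)=0$, invariant under every $\theta_u$, such
that
\begin{equation}\label{clocklaw}
 \int_0^\infty\lambda e^{-\lambda t}\,n\{L(t)>y\}\,dt
 =\frac{\phi(\lambda)}{\lambda}\,e^{-y\phi(\lambda)},
 \qquad\lambda>0,\ y\ge0 .
\end{equation}
If $\phi(\lambda)/\lambda\to\infty$ as $\lambda\to0$, then for every compact
interval $I$
\begin{equation}\label{decor}
 n\{L\text{ is nonconstant both on }I\text{ and on }I+T\}\to0
 \qquad(|T|\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\equiv\kappa$, let $L$ have a single jump. Its position has the
measure $\kappa\,du$ and its height is $\ex/\kappa$. Then
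$n\{L(t)>y\}=\kappa te^{-\kappa y}$, and all the claims follow.

Otherwise extend $S$ to $y\in\R$, with $S(0)=0$, and let
$M(t)=\inf\{y:S(y)>t\}$. This function is continuous, and
\begin{equation}\label{inverse}
 M(t)>y\iff S(y)<t .
\end{equation}
For functionals $F\ge0$ we define
\[
 \int F\,dn=\E\int_0^{S(1)}F(\theta_uM)\,du .
\]
Let $F$ be bounded and $t>0$. Replacing $F$ by $F\circ\theta_t$ adds the
integral over $[S(1),S(1)+t]$ and subtracts the integral over $[0,t]$. These
have the same finite mean, since $\theta_{S(1)}M$ has the law of $M$. Hence
$n$ is invariant under $\theta_t$, and so also under its inverse. Further,
$M(S(1))=1$, and $\E M(t)<\infty$ because $\Pp(M(t)>y)\le e^{t-y\phi(1)}$.
Therefore
\begin{equation}\label{mean}
 \int L(t)\,dn=\E\int_0^t\bigl[M(S(1)+u)-M(u)\bigr]du=t .
\end{equation}

By \eqref{inverse}, the left side of \eqref{clocklaw} equals
\[
 \int_0^\infty\E\Bigl[\mathbf 1_{\{M(u)\le1\}}\,
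 e^{-\lambda\{S(M(u)+y)-u\}}\Bigr]du .
\]
For each $u$, $M(u)$ is a stopping time of $S$. By the strong Markov
property this expression has the form $C(\lambda)e^{-y\phi(\lambda)}$.
Integrating over $y$ and using \eqref{mean} gives
$C(\lambda)/\phi(\lambda)=1/\lambda$, which proves \eqref{clocklaw}. The case
$y=0$ shows that the nondecreasing function $t\mapsto n\{L(t)>0\}$ is finite.
By invariance, $n$ is $\sigma$-finite.

For \eqref{decor} we may take $I=[0,\delta]$ and $T>\delta$. If $\theta_uM$ is
nonconstant on $I$, then $S(M(u))\in[u,u+\delta]$. If it is also nonconstant
on $I+T$, the subordinator $S(M(u)+\cdot)-S(M(u))$ visits
$[T-\delta,T+\delta]$. By the strong Markov property the measure in
\eqref{decor} is at most
\[
 n\{L(\delta)>0\}\;\Pp(S\text{ visits }[T-\delta,T+\delta])
 \le n\{L(\delta)>0\}\,\frac{R[T-\delta,T+2\delta]}{R[0,\delta]} .
\]
Here $R(A)=\int_0^\infty\Pp(S(y)\in A)\,dy$, and the inequality follows by
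restarting $S$ at its first visit. The measure $R$ is the sum of the
convolution powers of the law of $S(\ex)$, whose mean is
$\lim_{\lambda\to0}\phi(\lambda)/\lambda=\infty$. The renewal theorem
\cite[Ch.~XI]{feller} states that such a measure gives vanishing mass to
intervals of fixed length moving to infinity. This proves \eqref{decor}.
\end{proof}

For the profile we use two classical variables. The Mittag-Leffler variable
$W_\gamma>0$, $0\le\gamma\le1$, and Kanter's variable $J_\gamma>0$,
$0<\gamma<1$, have moments \cite{kanter,simon}
\begin{equation}\label{moments}
 \E W_\gamma^p=\frac{\Gamma(1+p)}{\Gamma(1+\gamma p)},\qquad
 \E J_\gamma^p=\frac{\Gamma(1+p)}{\Gamma(1+\gamma p)\,\Gamma(1+(1-\gamma)p)},
 \qquad p>0 .
\end{equation}
A measure on $(0,\infty)$ with finite moments of all real orders $p>0$ is
determined by them, by uniqueness of the Mellin transform. In particular
$W_\gamma\,\ex^\gamma$ has the law of $\ex$.

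\begin{lemma}\label{profile}
For $0\le H\le1$ there is a $\sigma$-finite mixture $Q$ of laws of symmetric
processes $Y$ on $\R$, with stationary increments and $Y(0)=0$, such that
\begin{equation}\label{proflaw}
 \int_0^\infty\mu e^{-\mu\ell}\int\bigl(1-\cos kY(\ell)\bigr)\,dQ\,d\ell
 =\ln\bigl(1+k^2\mu^{-2H}\bigr),\qquad\mu>0 .
\end{equation}
For $H\le1/2$ it is a mixture of centred Gaussian laws.
\end{lemma}

\begin{proof}
In each case we show that the mean of $\cos kY(\ex/\mu)$ is
$(1+vk^2\mu^{-2H})^{-1}$, where the parameter $v$ has the measure $dv/v$ on
$(0,1)$. Then \eqref{proflaw} follows from
\begin{equation}\label{log}
 \int_0^1\Bigl(1-\frac1{1+vt}\Bigr)\frac{dv}{v}=\ln(1+t).
\end{equation}

\emph{Case $H\le1/2$.} Given $v$ and $W_{2H}$, let $Y$ be the fractional
Brownian motion whose increments have variance $2vW_{2H}|y-y'|^{2H}$. For
$H=0$ we read $|y-y'|^0$ as $\mathbf 1_{\{y\ne y'\}}$, which corresponds to
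differences of independent Gaussian values. The conditional variance of
$Y(\ex/\mu)$ has the law of $2v\mu^{-2H}\ex$, and this gives the claim.

\emph{Case $H=1$.} Take $Y(y)=\pm\sqrt v\,y$ with a fair sign.

\emph{Case $1/2<H<1$.} Put $\gamma=2H-1$ and give $w>0$ the measure
$\gamma(1-\gamma)\,dw/w$. Let $Y$ be the integral of a stationary velocity
with values $\pm(J_\gamma w^{1-\gamma})^{1/2}$, which changes sign at Poisson
rate $w/2$. Given $w$ and $J_\gamma$, the function $f(\ell)=\E\cos kY(\ell)$
solves the telegraph equation \cite{kac}
\[
 f''+wf'+k^2J_\gamma w^{1-\gamma}f=0,\qquad f(0)=1,\quad f'(0)=0 .
\]
Taking the Laplace transform, we find
\[
 \int_0^\infty\mu e^{-\mu\ell}f(\ell)\,d\ell=\frac1{1+vk^2\mu^{-2H}},
 \qquad v=J_\gamma\,\frac{(w/\mu)^{1-\gamma}}{1+w/\mu}.
\]
By Euler's Beta integral and \eqref{moments}, the moment of order $p$ of $v$
is
\[
 \gamma(1-\gamma)\,\E J_\gamma^p\;
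 \frac{\Gamma((1-\gamma)p)\,\Gamma(\gamma p)}{\Gamma(p)}=\frac1p .
\]
So, for every $\mu$, the parameter $v$ has the measure $dv/v$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\xi=\sqrt{2\ex}\,N_d$, with $N_d$ a standard Gaussian vector in $\R^d$.
The characteristic function of $\xi\cdot r$ is $(1+k^2|r|^2)^{-1}$, so
$|\xi\cdot r|$ is exponential with mean $|r|$. This converts the Laplace
transform \eqref{clocklaw} into a statement at a fixed lag. Put
\[
 Z(r)=s_*\,Y\bigl(L(\xi\cdot r)\bigr),
\]
and let $\nu$ be the measure obtained by choosing $L$, $\xi$ and $Y$
independently according to $n$, the law of $\xi$, and $Q$. Only the
finite-dimensional laws of $Y$ are needed here, and they are Borel functions
of the time points. Under $\nu$ the field $Z$ is isotropic. Its increments
are stationary, because $n$ is invariant and $Y$ has stationary increments.

\emph{Law of the returns.} Let $|r|=\tau$ and $\mu=\phi(1/\tau)$. By
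invariance, $|L(-t)|$ and $L(t)$ have the same distribution under $n$.
By \eqref{clocklaw} with $\lambda=1/\tau$, the variable $\ell=|L(\xi\cdot r)|$
has on $(0,\infty)$ the measure $c(\tau)\mu e^{-\mu\ell}d\ell$. The set
$\ell=0$ contributes nothing, so \eqref{proflaw} gives
\begin{equation}\label{exponent}
 \int\bigl(1-\cos kZ(r)\bigr)d\nu=c(\tau)\ln\bigl(1+s(\tau)^2k^2\bigr).
\end{equation}
We define $V$ as the Poisson superposition of the fields $Z$, that is,
\begin{equation}\label{defV}
 \ln\E\exp\Bigl(i\sum_jk_jV(r_j)\Bigr)
 =-\int\Bigl(1-\cos\sum_jk_jZ(r_j)\Bigr)d\nu .
\end{equation}
The right side is finite and continuous at $k=0$, by \eqref{exponent} and the
inequality $1-\cos(A+B)\le2(1-\cos A)+2(1-\cos B)$. It is a limit of compound
Poisson exponents. By L\'evy's continuity theorem, \eqref{defV} defines
consistent finite-dimensional laws. The field $V$ is isotropic, has
stationary increments, and satisfies \eqref{vg}.

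\emph{Law of the variance.} Let $H\le1/2$. Take as environment the Poisson
process of the parameters $(v_i,W_i,L_i,\xi_i)$. Given the environment, the
components are independent and Gaussian, and their variances at $r$ add up to
\[
 \sigma_\tau=2s_*^2\sum_iv_iW_i\,|L_i(\xi_i\cdot r)|^{2H}.
\]
The exponential formula for Poisson processes and \eqref{log} give
$\E e^{-t\sigma_\tau}=(1+2s(\tau)^2t)^{-c(\tau)}$. So $\sigma_\tau$ is finite
and has the stated Gamma law. The Gaussian series therefore converges, and by
the same formula its sum satisfies \eqref{defV}.

\emph{Mixing.} Let $A=\sum k_jZ(r_j)$ and
$A_z=\sum k_j'[Z(z+r_j')-Z(z)]$, with all $r_j,r_j'$ in a closed ball $D$
centred at $0$. Consider the two corresponding sums for $V$. By \eqref{defV},
the logarithm of their joint characteristic function differs from its value
under independence by
\begin{equation}\label{cross}
 \int\mathrm{Re}\,\bigl[(e^{iA}-1)(e^{iA_z}-1)\bigr]d\nu .
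\end{equation}
Let $E_z$ be the event that $L$ is nonconstant on the interval
$\xi\cdot(z+D)$. Outside $E_z$ we have $A_z=0$. Put
$g(L,\xi)=\int|e^{iA}-1|^2dQ$. This function is integrable and vanishes
outside $E_0$. The integral $\int|e^{iA_z}-1|^2d\nu$ is finite and
independent of $z$. By the Cauchy--Schwarz inequality, the square of
\eqref{cross} is therefore at most a constant times
\[
 \E_\xi\int g\,\mathbf 1_{E_0\cap E_z}\,dn .
\]
For almost every $\xi$, \eqref{decor} shows that the inner integral tends to
zero as $|\xi\cdot z|\to\infty$. Any sequence $|z|\to\infty$ has a
subsequence with convergent directions, along which $|\xi\cdot z|\to\infty$
almost surely. Dominated convergence completes the proof.
\end{proof}

The same proof applies to any generalized Gamma convolution
\cite{bondesson}, i.e.\ to any variable $G$ with
$\ln\E e^{-tG}=-\int\ln(1+t/y)\,\Theta(dy)$ for a measure $\Theta$ on
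$(0,\infty)$. We multiply $Y$ by $y^{-1/2}$ and give $y$ the measure
$\Theta$. Integrating \eqref{exponent} over $y$, we obtain
$\E e^{ikx_\tau}=(\E e^{-k^2s(\tau)^2G})^{c(\tau)}$. The choice
$\Theta(dy)=dy/(2\pi\sqrt{y-1})$ on $y>1$ gives
\[
 \E e^{ikx_\tau}=\exp\Bigl\{-c(\tau)\Bigl(\sqrt{1+s(\tau)^2k^2}-1\Bigr)\Bigr\}.
\]
This is the symmetric case of the normal inverse Gaussian law fitted to
turbulent increments in ref.~\cite{bbs}. It too is realized exactly by a
mixing field, with both parameters depending on the lag.

\subsection{Incompressible velocity fields}

In three dimensions we can also impose incompressibility. The projection
needed for this changes the variance of each component, and we compensate for
it through the amplitudes.

\begin{theorem}\label{incomp}
Let $c_0,s_0>0$, $0<a<1$ and $0<h\le(1-a)/(1+a)$. There is an isotropic,
mixing and superstatistical vector field $\mathbf V$ on $\R^3$, with
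stationary increments and with $\nabla\cdot\mathbf V=0$ in the sense of
distributions, which has the following property. For every $r$ with
$|r|=\tau>0$, the conditional variance of the longitudinal return
$[\mathbf V(z+r)-\mathbf V(z)]\cdot r/\tau$ is Gamma distributed with shape
$c_0\tau^a$ and scale $2s_0^2\tau^{2h}$.
\end{theorem}

\begin{proof}
Let $H=h/(1-a)<1$, and take $n$ from Lemma~\ref{clock} with
$\phi=\lambda^{1-a}$. Let $\omega$ be uniform on the unit sphere, and let
$\Pi_\omega$ be the projection orthogonal to $\omega$. Let $\mathbf B$
consist of three independent standard fractional Brownian motions of index
$H$. Put
\[
 \mathbf Z(r)=\sqrt v\;\Pi_\omega\mathbf B\bigl(L(\omega\cdot r)\bigr),
\]
where $v$ has a measure $m$ to be chosen, with moments
$\hat m(p)=\int v^p\,m(dv)$. Given $(v,L,\omega)$, the longitudinal component
of $\mathbf Z(r)$ has variance
\[
 \Sigma=v\,(1-U^2)\,|L(\omega\cdot r)|^{2H},
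\]
where $U=|\omega\cdot r|/\tau$ is uniform on $[0,1]$. A Poisson sum of such
terms has the required Gamma law if $\Sigma$ has on $(0,\infty)$ the measure
$c_0\tau^a\exp(-y/2s_0^2\tau^{2h})\,dy/y$. It suffices to match the moments,
which for this measure are
\begin{equation}\label{target}
 c_0\,(2s_0^2)^p\,\Gamma(p)\,\tau^{a+2hp},\qquad p>0 .
\end{equation}

Taking moments in \eqref{clocklaw} and inverting the Laplace transform gives
\[
 \int L(t)^{2Hp}\,dn=\frac{\Gamma(1+2Hp)}{\Gamma(1+a+2hp)}\;t^{a+2hp}.
\]
Set $b=(1+a)/2$. After the integration over $U$, the moment of order $p$ of
$\Sigma$ is
\[
 \hat m(p)\,\tau^{a+2hp}\,\frac{\Gamma(1+2Hp)}{\Gamma(2b+2hp)}\;
 \frac{\Gamma(1+p)\,\Gamma(b+hp)}{2\,\Gamma(1+b+(1+h)p)} .
\]
Write $\eta=(1+h)p$ and $\gamma=2H/(1+h)$. The assumption on $h$ says that
$0<\gamma\le1$. By the duplication formula, the last expression equals
\eqref{target} exactly when
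\begin{equation}\label{mhat}
 \hat m(p)=\frac{4^bc_0}{\sqrt\pi}\,(2^{1+2h}s_0^2)^p\cdot
 \frac{b+\eta}{p}\cdot\Gamma\bigl(b+\tfrac12+hp\bigr)\cdot
 \frac{\Gamma(b+\eta)}{\Gamma(\gamma b+\gamma\eta)}\cdot
 \frac{\Gamma(\gamma b+\gamma\eta)}{\Gamma(1+\gamma\eta)} .
\end{equation}
Each of these five factors is the moment function of a positive measure on
$(0,\infty)$. The first comes from a point mass. The other four are, in order,
\[
 1+h+b\int_0^1t^{p-1}dt,\qquad
 \int_0^\infty t^{hp}\,t^{b-1/2}e^{-t}dt,
\]
\[
 \gamma\,\E W_\gamma^{b+\eta},\qquad
 \frac1{\Gamma(1-\gamma b)}\int_0^1t^{\gamma\eta}\,t^{\gamma b-1}(1-t)^{-\gamma b}dt ,
\]
where we used $\gamma b<1$. The multiplicative convolution of the five
measures is a positive measure $m$ which satisfies \eqref{mhat}.

Let $\nu$ now be the measure governing $\mathbf Z$. Since $\hat m(1)<\infty$,
the integral $\int|\mathbf Z(r)|^2d\nu$ is a finite multiple of $|r|^{a+2h}$.
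We can therefore define $\mathbf V$ by \eqref{defV}, with vectors $k_j$.
Isotropy, stationarity of the increments, conditional Gaussianity and mixing
follow as in Theorem~\ref{general}, with $\omega$ in place of $\xi$.

The field $\mathbf V$ is continuous in mean square, and its covariances are
the $\nu$-integrals of the corresponding products of $\mathbf Z$. Each
$\mathbf Z$ is continuous, is orthogonal to $\omega$, and depends only on
$\omega\cdot r$. Its divergence thus vanishes in the sense of distributions.
For every smooth $f$ of compact support it follows that
\[
 \E\Bigl(\int\mathbf V\cdot\nabla f\,dr\Bigr)^2
 =\int\Bigl(\int\mathbf Z\cdot\nabla f\,dr\Bigr)^2d\nu=0 .\qedhere
\]
\end{proof}

\subsection{Application to the Florence parameters}

We interpret the windowed variance of ref.~\cite{rr} as $\sigma_\tau$. This
is the usual modelling assumption of superstatistics. The two reported shapes
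and the $-5/3$ law then fix both exponents in \eqref{power}:
\begin{equation}
 a=\frac{\ln(3.22/2.70)}{\ln3}\simeq0.16,\qquad
 h=\frac13-\frac a2\simeq0.25 .
\end{equation}
These values satisfy the hypotheses of Theorem~\ref{incomp}. If the field is
swept past an anemometer at constant speed, its longitudinal component gives
a mixing record with an exact $-5/3$ spectrum. The variance is Gamma
distributed at every lag, with shape $2.70\,(\tau/1\,\mathrm h)^a$.

No free parameter remains in the standardized pdfs \eqref{bessel}. Their
flatness is about $4.1$ at one hour and $3.9$ at three hours. If the power
laws extend to $24$ hours, we get $c\simeq4.5$ and a flatness of about $3.7$.
These are predictions of the model. We have not compared them with the
records, and we do not claim that \eqref{bessel} fits the measured histograms
better than a $q$-exponential.

\section{Conclusions}

Gamma fluctuations of the variance, previously used one lag at a time, can
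hold exactly at all lags in a single mixing velocity field. The pdfs of the
returns then approach a Gaussian as the lag grows, which exact
$q$-exponential or log-normal laws cannot do through a decreasing shape
parameter. For power laws the possible exponents are precisely those of
\eqref{triangle}. Every value $0<a<2/3$ on the Kolmogorov line $a+2h=2/3$ is
attained by an incompressible field.

The fields have some limitations. They are symmetric, so they do not give the
four-fifths law. Their cumulants of order $2j$ scale as $\tau^{a+2jh}$, as in
the $\beta$-model \cite{fsn}, rather than with strictly concave exponents.
The necessity of \eqref{triangle} uses arbitrarily small and large lags.
Finally, for spectra steeper than $-2$ we realize the law \eqref{vg} for all
the exponents in \eqref{triangle}, but we have proved conditional Gaussianity
only in the range of Theorem~\ref{incomp}. Whether it is possible in the whole
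triangle remains open.

\end{document}
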